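# Every Locally Finite Group With A Sylow Basis Is Locally Soluble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Philip Hall's characterization of solubility by Sylow bases extends to locally finite groups. If the members of the basis are not required to permute, then even Hall's universal group has one.

A Sylow $\pi$-subgroup of a periodic group, where $\pi$ is a set of primes, is a maximal $\pi$-subgroup. Suppose that $G$ is generated by Sylow subgroups $S_p$, one for each prime $p$. Write $S_\pi=\langle S_p\mid p\in\pi\rangle$, and write $\pi'$ for the set of primes outside $\pi$. There are two natural requirements to place on such a family:

**(P)** $S_pS_q=S_qS_p$ for all primes $p$ and $q$.

**(H)** $S_\pi$ is a $\pi$-group for every set $\pi$ of primes.

A family with both properties is a *Sylow basis*. This is the definition used, for example, by Amberg and Sysak [2020]. They also ask that each $S_\pi$ be a Sylow $\pi$-subgroup, but that is automatic: we have $G=S_\pi S_{\pi'}$, so a $\pi$-subgroup $M\ge S_\pi$ equals $S_\pi(M\cap S_{\pi'})=S_\pi$.

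In a finite group, (P) and (H) are equivalent, and Hall [1937a, 1937b] proved that a Sylow basis exists exactly when the group is soluble. Gol'berg [1953] studied Sylow bases of infinite groups; in the older literature the term is defined by (H) alone. It is well known that every countable, locally finite, locally soluble group has a Sylow basis (see Dixon [1994]). The converse is harder, because there is no evident way to enlarge a finite subgroup to a finite subgroup which inherits the basis. In 1969 Gorchakov entered it in the Kourovka Notebook as a well-known problem: is a locally finite group with a full Sylow basis locally soluble? The entry, Problem 3.12 in Khukhro and Mazurov [2026], does not specify a definition. It now reports a negative answer by Jayadevan [2026], confirmed by Buturlakin, which I know only through that report.

The following theorem shows that no counterexample can satisfy both (P) and (H). For Sylow bases as defined above, the answer is yes, and in fact (H) can be weakened considerably. A group is *involved* in $G$ if it is isomorphic to a quotient of a subgroup of $G$.

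**Main Theorem.** *Every locally finite group with a Sylow basis is locally soluble. More precisely, let $G$ be a locally finite group generated by pairwise permutable subgroups $S_p$, where $S_p$ is a $p$-group for each prime $p$. Then the following are equivalent:*

1. *$G$ is locally soluble.*
2. *$S_\pi$ is a $\pi$-group for every set $\pi$ of primes.*
3. *For every finite set $\pi$ of primes, some finite group is not involved in $S_\pi$.*

**Proof:** I use three published results.

- A finite group which has a $p$-complement for every prime $p$ is soluble (Hall [1937a]).
- An infinite simple locally finite group in which some finite group is not involved is of Lie type over a locally finite field (Hartley [1995], Theorem 2.6). This depends on the classification of finite simple groups. Such a group, like every finite group, embeds in $GL_n(k)$ for some $n$ and some algebraic closure $k$ of a finite field.
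- A locally soluble linear group over an algebraically closed field has a triangularizable normal subgroup of finite index (Zassenhaus and Mal'cev; see Wehrfritz [1973], Chapter 3).

A finite group involved in a locally finite group is a quotient of a finite subgroup. So (1) implies (3), since $A_5$ is not involved. Also (2) implies (3), since a cyclic group of prime order outside $\pi$ is not involved in a $\pi$-group. It remains to derive (1) and (2) from (3). The plan is to pass the factorization down to simple sections, and then to find inside those sections enough finite subgroups which are closed under taking factors.

A *series* in a group $H$ is a chain of subgroups, containing $1$ and $H$ and closed under unions and intersections, such that $L\trianglelefteq K$ whenever $L<K$ are adjacent terms. The quotients $K/L$ are its *factors*. Every group has a series whose factors are all simple (Robinson [1996], §12.4).

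If $F$ is a finite subgroup of $H$, then the distinct intersections $F_0<F_1<\cdots<F_m$ of $F$ with the terms of a series form a subnormal series of $F$, and each $F_{i+1}/F_i$ embeds in a factor of the given series. Indeed, take $g\in F_{i+1}\setminus F_i$. The union $L$ of the terms omitting $g$ and the intersection $K$ of the terms containing $g$ are adjacent, and they meet $F$ in $F_i$ and $F_{i+1}$.

**Claim 1.** *Let $H=AB$ be locally finite, where $A$ is a $\rho$-subgroup and $B$ is a $\rho'$-subgroup for some set $\rho$ of primes. Then $K=(K\cap A)(K\cap B)$ for every term $K$ of a series in $H$.*

This is the usual argument for subnormal subgroups of finite groups. Suppose that $ab\in K$, with $a\in A$ and $b\in B$. Let $F=\langle a,b\rangle$, so that $K\cap F=F_j$ for some $j$. Suppose that $i\ge j$ and $a,b\in F_{i+1}$. Since $ab\in F_i$, the elements $a$ and $b^{-1}$ have the same image in $F_{i+1}/F_i$. Their orders are coprime, so this image is trivial, and $a,b\in F_i$. Descending from $F_m=F$ gives $a,b\in F_j\le K$, which proves the claim.

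**Claim 2.** *Let $k$ be the algebraic closure of the field of prime order $\ell$. Let $T=AB\le GL_n(k)$, where $A$ is a locally soluble $\rho$-subgroup and $B$ is a locally soluble $\rho'$-subgroup. Put $T_e=T\cap GL_n(\mathbb F_{\ell^e})$. Then there is an $e_0\geq 1$ such that*
$$T_e=(A\cap T_e)(B\cap T_e)$$
*for every positive multiple $e$ of $e_0$.*

Let $\varphi_e$ be the automorphism of $GL_n(k)$ which raises each entry to the power $\ell^e$. I first enlarge $A$ to a $\rho$-group invariant under all suitable $\varphi_e$.

Choose a triangularizable normal subgroup $A_0$ of finite index in $A$. The unipotent elements of $A_0$ form an $\ell$-subgroup $V$, normal in $A$, and $A_0/V$ is an abelian $\ell'$-group. Write $A_0$ as the union of an increasing sequence of finite subgroups. These are soluble, so we may choose an increasing sequence of Hall $\ell'$-subgroups in them. Its union $D$ is a complement to $V$ in $A_0$. Being an abelian $\ell'$-group, $D$ is diagonalized by some matrix $g$.

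The Zariski closure $\overline V$ of $V$ is unipotent, hence an $\ell$-group, and it is normalized by $A$. It is trivial if $\ell\notin\rho$. Therefore $A^*=\overline VA$ is a $\rho$-group. It is generated by $\overline V$, $D$ and a finite set $R$ of coset representatives for $A_0$ in $A$.

Take $e_0$ such that $\mathbb F_{\ell^{e_0}}$ contains the entries of $g$, the entries of the members of $R$, and the coefficients of finitely many polynomials defining $\overline V$. If $e_0$ divides $e$, then $\varphi_e$ preserves $\overline V$, fixes $R$ pointwise, and raises each element of $D$ to the power $\ell^e$. Thus $\varphi_e(A^*)\le A^*$.

Construct a $\rho'$-group $B^*\ge B$ in the same way, and replace $e_0$ by a multiple which serves for both. If $t=ab\in T_e$, with $a\in A$ and $b\in B$, then $ab=\varphi_e(a)\varphi_e(b)$. Hence
$$a^{-1}\varphi_e(a)=b\,\varphi_e(b)^{-1}\in A^*\cap B^*=1.$$
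So $a$ and $b$ lie in $T_e$, and the claim is proved.

Now assume (3). For any $\pi$, every finite subset of $S_\pi$ lies in $S_\sigma$ for some finite $\sigma\subseteq\pi$. It is therefore enough to show that $S_\pi$ is a locally soluble $\pi$-group when $\pi$ is finite. This is clear if $|\pi|\le1$, and I proceed by induction on $|\pi|$.

For each $p\in\pi$, permutability gives
$$S_\pi=S_p\,S_{\pi\setminus\{p\}},$$
and by induction the second factor is a locally soluble $(\pi\setminus\{p\})$-group. Fix a series in $S_\pi$ with simple factors, and let $T$ be one of the factors. By Claim 1, for each $p\in\pi$ we have $T=A_pB_p$, where $A_p$ is a $p$-group and $B_p$ is a locally soluble $(\pi\setminus\{p\})$-group.

By (3), some finite group is not involved in $T$, so we may regard $T$ as a subgroup of $GL_n(k)$ with $k$ as in Claim 2. Since $\pi$ is finite, one $e_0$ serves for all the factorizations $T=A_pB_p$. For each positive multiple $e$ of $e_0$, the finite group $T_e$ is then a $\pi$-group with a $p$-complement for every $p\in\pi$. By Hall's theorem it is soluble. Every finite subgroup of $T$ lies in one of these $T_e$, so $T$ is a locally soluble $\pi$-group.

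Finally, any finite subgroup of $S_\pi$ has a subnormal series whose factors embed in such groups $T$. It is therefore a soluble $\pi$-group, which completes the induction. ∎

Hall's characterization now holds in both directions for countable groups: *a countable locally finite group is locally soluble if and only if it has a Sylow basis.* For the known direction, write the group as the union of a chain of finite soluble subgroups. By Hall [1937b], a Sylow basis of each term extends to a Sylow basis of the next, and the unions form a Sylow basis of the whole group.

Condition (3) holds whenever some single finite group is not involved in $G$. So property (P) alone forces local solubility if, for instance, $G$ satisfies a nontrivial law or lacks elements of some prime order. The same two claims extend the theorem of Wielandt [1958] that a finite product of two nilpotent subgroups of coprime orders is soluble. Suppose that a locally finite group $G$ is the product of a locally nilpotent $\rho$-subgroup and a locally nilpotent $\rho'$-subgroup, and that some finite group is not involved in $G$. Applying Wielandt's theorem to the groups $T_e$ shows that $G$ is locally soluble. This is only a special case of Shunkov's Problem 2.84 in the Notebook, which I do not treat here.

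In the other direction, given (H), it is enough that $S_2$ and $S_3$ permute with every $S_q$. Then for finite $\pi$ containing $2$ and $3$ we have
$$S_\pi=S_2S_{\pi\setminus\{2\}}=S_3S_{\pi\setminus\{3\}}.$$
An infinite group of Lie type over a locally finite field has elements of infinitely many prime orders, so every simple factor $T$ of a series in $S_\pi$ is finite. By Claim 1 it has a $2$-complement and a $3$-complement, and Arad and Ward [1982] proved that such a finite group is soluble. So $G$ is again locally soluble.

Without any permutability, however, no restriction on the finite subgroups survives. Recall the universal group $U$ of Hall [1959]. It is the unique countable locally finite group which contains every finite group and in which isomorphic finite subgroups are conjugate. It is simple and contains every countable locally finite group. Hickin [1986] showed that its individual Sylow subgroups are very flexible. The following example controls all of the groups $S_\pi$ at once. I claim no priority for the mere existence of an insoluble example, in view of Jayadevan [2026].

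**Example.** *Hall's universal group $U$ is generated by subgroups $S_p$ such that $S_\pi$ is a Sylow $\pi$-subgroup of $U$ for every set $\pi$ of primes.*

**Proof:** Call a family $(P_p)$ of subgroups of a finite group $F$ a *frame* if the groups $P_\pi=\langle P_p\mid p\in\pi\rangle$ satisfy, for all sets $\pi$ and $\tau$ of primes:

(a) $P_\pi$ is a $\pi$-group;

(b) $P_\pi\cap P_\tau=P_{\pi\cap\tau}$.

An *extension* consists of a finite group $F'\ge F$ and a frame $(P'_p)$ in $F'$ with $P'_p\ge P_p$ for all $p$. Two kinds of extension are needed, one for maximality and one for generation.

*Step 1. If $p\ne r$ are primes and $x\in F\setminus P_{r'}$, then there is an extension in which $\langle P'_p,x\rangle$ has order divisible by $r$.*

In $C_r\wr C_p$, let $y_0$ generate the top group, and let $y_1\neq y_0$ be a conjugate of $y_0$ by an element of the base group. Then $Y=\langle y_0,y_1\rangle$ is a $\{p,r\}$-group of order divisible by $r$, and $\langle y_0\rangle\cap\langle y_1\rangle=1$.

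Let $F'=Y^F\rtimes F$, with $F$ acting by left translation. For $g\in F$, let $a_g\in Y^F$ take the value $y_0$ at $g$, the value $y_1$ at $gx$, and the value $1$ elsewhere. Thus $a_g=ga_1g^{-1}$. Put $P'_p=\langle P_p,a_1\rangle$, and leave the other members of the frame unchanged. The elements $a_1$ and $a_x$ lie in $\langle P'_p,x\rangle$ and take the values $y_1$ and $y_0$ at $x$. So $r$ divides the order of that group.

We have $P'_\pi=A_\pi\rtimes P_\pi$, where $A_\pi=\langle a_g\mid g\in P_\pi\rangle$ if $p\in\pi$, and $A_\pi=1$ otherwise. Suppose that $p\in\pi$. If $x\notin P_\pi$, the generators of $A_\pi$ have disjoint supports, so $A_\pi$ is an elementary abelian $p$-group. If $x\in P_\pi$, then $r\in\pi$ by the choice of $x$, and $A_\pi$ is a $\{p,r\}$-group. This proves (a).

For (b), it suffices to show that $A_\pi\cap A_\tau\le A_{\pi\cap\tau}$ when $p\in\pi\cap\tau$. For each coset $g\langle x\rangle$, the group $\langle a_h\mid h\in g\langle x\rangle\rangle$ is supported on that coset. If $x\in P_\pi\cap P_\tau$, then $A_\pi$ and $A_\tau$ are the direct products of these groups over the cosets in $P_\pi$ and in $P_\tau$, and the inclusion follows.

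Otherwise we may assume that $x\notin P_\pi$. Write $u\in A_\pi\cap A_\tau$ as $\prod_{g\in P_\pi}a_g^{e(g)}$, so that $u(g)=y_0^{e(g)}$ for $g\in P_\pi$. At points outside $P_\tau$, every element of $A_\tau$ takes values in $\langle y_1\rangle$. Hence $p$ divides $e(g)$ unless $g\in P_\pi\cap P_\tau=P_{\pi\cap\tau}$. Thus $u\in A_{\pi\cap\tau}$.

*Step 2. There is an extension in which $F'$ is generated by its frame.*

Let $F$ act on $\Omega=F\times\{1,\dots,6\}$ by left multiplication in the first coordinate. This embeds $F$ in the simple group $Y=\mathrm{Alt}(\Omega)$. Let $t_1$ be a $3$-cycle on the points $(1,1),(1,2),(1,3)$. Let $t_2,\dots,t_m$ be all the $3$-cycles whose three points have distinct second coordinates, at least one of them greater than $3$. The supports of the $t_i$ form a connected hypergraph on $\Omega$, so the $t_i$ generate $Y$.

For fixed $i$, the conjugates $gt_ig^{-1}$ with $g\in F$ have disjoint supports. They therefore form a basis of an elementary abelian $3$-group $E_i$. For $i>1$, every nontrivial element of $E_i$ moves a point with second coordinate greater than $3$, so $E_1\cap E_i=1$.

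Let $\sigma$ be the set of primes dividing $|Y|$. For each $r\in\sigma$ choose a power $N_r>2m$ of $r$, and put $N=\prod_{r\in\sigma}N_r$. Let $X=\mathbb Z/N\mathbb Z$, and let $X_\pi$ be its Hall $\pi$-subgroup. If some $r\in\sigma$ lies outside $\pi$, then $X_\pi$ consists of multiples of $N_r$. In that case the cosets $1+X_\pi,\dots,m+X_\pi$ are distinct, and together they cover less than half of $X$.

Let $F'=Y^X\rtimes X$, and identify $F$ with a group of constant functions, so that $F$ commutes with $X$. For $g\in F$ and $\xi\in X$, let $a_{g,\xi}\in Y^X$ take the value $gt_ig^{-1}$ at $i+\xi$ for $1\le i\le m$, and the value $1$ elsewhere. These are the conjugates of $a=a_{1,0}$ under $F\times X$. Define
$$P'_3=\langle P_3,X_3,a\rangle,\qquad P'_r=P_r\times X_r\quad(r\ne3).$$
Then $P'_\pi=A_\pi\,(P_\pi\times X_\pi)$, where $A_\pi=\langle a_{g,\xi}\mid g\in P_\pi,\ \xi\in X_\pi\rangle$ if $3\in\pi$, and $A_\pi=1$ otherwise.

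I claim that $P'_\sigma=F'$. The group $D=\langle a_{1,\xi}\mid\xi\in X\rangle$ projects onto $Y$ at each point of $X$. Fix $j\in X$. The set $\{1,\dots,m\}$ is invariant under no nonzero translation of $X$, so for each $h\ne j$ some $a_{1,\xi}$ is nontrivial at $j$ and trivial at $h$. As $Y$ is simple, the normal subgroup $D_h=\{d\in D\mid d(h)=1\}$ projects onto $Y$ at $j$. As $Y$ is perfect, so does an iterated commutator of all the $D_h$ with $h\neq j$, and this commutator is trivial away from $j$. Hence $D=Y^X$, and the claim follows.

Since $F'$ is a $\sigma$-group and $P'_r=1$ for $r\notin\sigma$, it remains to check (a) and (b) for sets $\pi$ and $\tau$ which do not contain $\sigma$. Elements of $A_\pi$ then take values in $E_i$ on $i+X_\pi$ and are trivial elsewhere. So $A_\pi$ is an elementary abelian $3$-group, which gives (a).

For (b), suppose that $ug\xi=u'g'\xi'$, where the two sides are expressions in $A_\pi(P_\pi\times X_\pi)$ and $A_\tau(P_\tau\times X_\tau)$. Then $\xi=\xi'$. Evaluating at a point outside the supports of both $u$ and $u'$ gives $g=g'$, and hence $u=u'$. We must show that $u\in A_{\pi\cap\tau}$, and may assume that $3\in\pi\cap\tau$. Write
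$$u=\prod_{h\in P_\pi,\ \eta\in X_\pi}a_{h,\eta}^{\,e(h,\eta)},\qquad\text{so that}\qquad u(1+\eta)=\prod_{h\in P_\pi}(ht_1h^{-1})^{e(h,\eta)}\in E_1$$
for $\eta\in X_\pi$. An element of $A_\tau$ can take a nontrivial value in $E_1$ only on $1+X_\tau$, and that value involves only conjugates of $t_1$ by elements of $P_\tau$. Thus $3$ divides $e(h,\eta)$ unless $h\in P_{\pi\cap\tau}$ and $\eta\in X_{\pi\cap\tau}$. So $u\in A_{\pi\cap\tau}$, and Step 2 is complete.

Now begin with the trivial frame in the trivial group $F_0$. Given $F_n$ with its frame, run through the triples $(x,p,r)$ with $x\in F_n$ and distinct primes $p,r\le n$. Apply Step 1 to each triple for which $x$ does not belong to the current $P_{r'}$. Next apply Step 2. Finally, embed the resulting group in a symmetric group $F_{n+1}$ by its regular representation, keeping the same frame.

Isomorphic subgroups of a finite group become conjugate under this last embedding (Hall [1959]), and the degrees tend to infinity. So $\bigcup_nF_n\cong U$. Let $S_p$ be the union of the groups $P_p$. By Step 2 the $S_p$ generate $U$, and properties (a) and (b) pass to the unions.

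It remains to show that $S_\pi$ is a maximal $\pi$-subgroup. We may assume that $\pi$ contains a prime $p$. Let $x\notin S_\pi$, and choose a finite $\sigma$ with $x\in S_\sigma$. By (b),
$$S_\sigma\cap\bigcap_{r\in\sigma\setminus\pi}S_{r'}=S_{\sigma\cap\pi},$$
so $x\notin S_{r'}$ for some $r\notin\pi$. Step 1 was therefore applied to $(x,p,r)$ at some stage. Consequently $\langle S_\pi,x\rangle$ has an element of order $r$, and is not a $\pi$-group. ∎

I do not know the answers to the following questions. In the Main Theorem, is it enough to assume (2) for sets of two primes? Can the local solubility of a locally finite group with a Sylow basis be proved without the classification of finite simple groups? Which countable locally finite groups are generated by Sylow subgroups satisfying (H)?

---

[2020] B. Amberg and Ya. Sysak, *Products of locally cyclic groups*, arXiv:2009.03781.

[1982] Z. Arad and M. B. Ward, *New criteria for the solvability of finite groups*, J. Algebra **77**, 234–246.

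[1994] M. R. Dixon, *Sylow Theory, Formations and Fitting Classes in Locally Finite Groups*, World Scientific.

[1953] P. A. Gol'berg, *Sylow bases of infinite groups*, Mat. Sb. (N.S.) **32(74)**, 465–476.

[1937a] P. Hall, *A characteristic property of soluble groups*, J. London Math. Soc. **12**, 198–200.

[1937b] P. Hall, *On the Sylow systems of a soluble group*, Proc. London Math. Soc. (2) **43**, 316–323.

[1959] P. Hall, *Some constructions for locally finite groups*, J. London Math. Soc. **34**, 305–319.

[1995] B. Hartley, *Simple locally finite groups*, in Finite and Locally Finite Groups (Istanbul, 1994), Kluwer, 1–44.

[1986] K. Hickin, *Universal locally finite central extensions of groups*, Proc. London Math. Soc. (3) **52**, 53–72.

[2026] A. Jayadevan, preprint on Kourovka Problem 3.12, zenodo.org/records/22721349.

[2026] E. I. Khukhro and V. D. Mazurov (eds.), *Unsolved Problems in Group Theory: The Kourovka Notebook*, No. 21, arXiv:1401.0300.

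[1996] D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer.

[1973] B. A. F. Wehrfritz, *Infinite Linear Groups*, Springer.

[1958] H. Wielandt, *Über Produkte von nilpotenten Gruppen*, Illinois J. Math. **2**, 611–618.
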